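\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\GL{\mathrm{GL}}
\newcommand\fgl{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\title[A higher level Thoma theorem]{Degenerate cyclotomic Hecke algebras and a higher level Thoma theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
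  We study the characters of the union of the degenerate cyclotomic Hecke algebras attached to an arbitrary dominant integral weight of $\mathfrak{sl}_\infty$, of level $d$. Every extreme character restricts to an extreme character of the infinite symmetric group. We classify those whose restriction has finitely many nonzero Thoma parameters. The Plancherel parameter splits into $d$ parameters, which determine a Levi subgroup of $\GL_d$. The number of extreme characters with given parameters is the length of an explicit representation of this subgroup. The proof needs no formula for the simple or indecomposable projective modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thoma's theorem \cite{Tho64} is the starting point of asymptotic representation theory. It identifies the extreme characters of the infinite symmetric group $S_\infty$ with the points of
\[
  \Omega = \Big\{ (\alpha,\beta) \ \Big|\ \alpha_1 \ge \alpha_2 \ge \dotsb \ge 0,\ \beta_1 \ge \beta_2 \ge \dotsb \ge 0,\ \sum_i (\alpha_i + \beta_i) \le 1 \Big\}.
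\]
The remainder $1 - \sum_i (\alpha_i+\beta_i)$ is called the Plancherel parameter. In the language of the Heisenberg algebra, the theorem describes the functionals on Fock space that are fixed by the first creation operator and are nonnegative on Schur functions.

Khovanov \cite{Kho14} categorified this Heisenberg action using symmetric groups. Mackaay and Savage \cite{MS18} extended the construction to level $d$ using the degenerate cyclotomic Hecke algebras $H_n^\lambda$. Their conjecture on the Grothendieck ring, and the link with Kac--Moody categorification that they anticipated, have since been established by Brundan, Savage and Webster \cite{BSW20,BSW23}. At level $d$, the Schur functions are replaced by the classes of the indecomposable projective $H_n^\lambda$-modules. The positivity problem then asks for the \emph{characters} of $H_\infty^\lambda = \bigcup_n H_n^\lambda$, that is, the normalized traces whose restriction to each $H_n^\lambda$ is a nonnegative combination of irreducible characters.

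For generic cyclotomic parameters the algebras are semisimple and the branching graph is a product of Young graphs, so the answer follows from Thoma's theorem (see \cite[Prop.~A.4]{Saf21}). For the integral parameters of \cite{MS18}, the edge multiplicities are structure constants of a canonical basis \cite{BK10}, and the dimensions of the simple modules are governed by Kazhdan--Lusztig polynomials. As is pointed out in \cite[\S6]{MS18}, no explicit description of the indecomposable projective modules is available in general. We are not aware of an earlier classification of characters in this setting.

To state our main result, write $\lambda = \omega_{\kappa_1} + \dotsb + \omega_{\kappa_d}$ with $\kappa_1 \ge \dotsb \ge \kappa_d$. Let $L(\kappa)$ be the irreducible rational $\GL_d$-module of highest weight $\kappa$. Put $A_k = \bigoplus_\mu L(\mu)$, the sum being over the partitions of $k$ with at most $d$ parts.

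\begin{theo} \label{theo:main}
  Every extreme character of $H_\infty^\lambda$ restricts to an extreme character of $S_\infty$. Suppose that $(\alpha,\beta) \in \Omega$ has finitely many nonzero coordinates. Let $k_1,\dotsc,k_p$ and $l_1,\dotsc,l_q$ be the multiplicities of the distinct nonzero values in $\alpha$ and $\beta$, respectively.

  Each extreme character lying over $(\alpha,\beta)$ has a further invariant
  \[
    \gamma = (\gamma_1 \ge \dotsb \ge \gamma_d \ge 0), \qquad \sum_c \gamma_c = 1 - \sum_i (\alpha_i + \beta_i).
  \]
  Every such $\gamma$ occurs. The number of extreme characters with parameters $(\alpha,\beta,\gamma)$ is the length of
  \begin{equation} \label{eq:main}
    L(\kappa) \otimes A_{k_1}^* \otimes \dotsb \otimes A_{k_p}^* \otimes A_{l_1} \otimes \dotsb \otimes A_{l_q}
  \end{equation}
  as a module for the centralizer $G_\gamma$ of $\operatorname{diag}(\gamma_1,\dotsc,\gamma_d)$ in $\GL_d$.
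\end{theo}

The count comes from two more precise results. Theorem~\ref{theo:reduction} is a bijection that removes the largest Thoma parameter from an extreme character and records a Littlewood--Richardson tableau. It holds for arbitrary $(\alpha,\beta)$. Theorem~\ref{theo:Plancherel} treats $\alpha=\beta=0$, which is a single point in level one. It shows that the extreme characters with a given $\gamma$ form a basis of an explicit space of functionals. We do not obtain a full classification when infinitely many Thoma parameters are nonzero, since the reduction then fails to terminate.

We use the ergodic method of Vershik and Kerov \cite{VK81}. The lack of character formulas is offset by differential operators, obtained by commuting central elements with the induction functor. In level one these operators are familiar from the trace of the Heisenberg category \cite{CLLS18}. The reduction theorem is modeled on Zelevinsky's classification by multisegments \cite{Zel80}. For $\alpha=\beta=0$, the main step is to multiply a character by a product of shifted residues. This converts the $\gamma_c$ into ordinary Thoma parameters, to which the reduction theorem applies.

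In Section~\ref{sec:graph} we introduce the branching graph and attach Thoma parameters to extreme characters. Section~\ref{sec:series} encodes functionals by generating functions. Sections~\ref{sec:reduction} and~\ref{sec:Plancherel} prove the two results just described, and we combine them in Section~\ref{sec:classification}. Section~\ref{sec:further} lists some remaining questions.

\subsection*{Notation and conventions}

Algebras and their modules are over $\C$, and Grothendieck groups have real coefficients. We write $\N$ for the set of nonnegative integers and $\mu'$ for the transpose of a partition $\mu$. The multiplicity of $L(\kappa)$ in $L(\mu^1) \otimes \dotsb \otimes L(\mu^s)$ is denoted $c^\kappa_{\mu^1 \dotsb \mu^s}$. We set $\kappa + N = (\kappa_1+N,\dotsc,\kappa_d+N)$.

\section{The branching graph} \label{sec:graph}

In this section, $\kappa = (\kappa_1 \ge \dotsb \ge \kappa_d) \in \Z^d$ is arbitrary. From now on we write $H_n^\kappa$ for $H_n^\lambda$.

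\subsection{Definitions}

The degenerate affine Hecke algebra $H_n$ is generated by $S_n$ and commuting elements $x_1,\dotsc,x_n$, with $s_i x_i = x_{i+1} s_i - 1$ and $s_i x_j = x_j s_i$ for $j \ne i,i+1$. The algebra $H_n^\kappa$ is its quotient by $\prod_c (x_1 - \kappa_c)$. Shifting the $x_i$ identifies the towers for $\kappa$ and $\kappa+N$.

Let $B_n(\kappa)$ index the simple $H_n^\kappa$-modules $D_b$ and their projective covers $P_b$. Put $B(\kappa) = \bigsqcup_n B_n(\kappa)$, and $|b|=n$ for $b \in B_n(\kappa)$. Let $V(\kappa)$ be the sum of the Grothendieck groups of projective modules, with $v_\kappa = P_\varnothing$ in degree zero. We write $\langle P, M \rangle = \dim \Hom(P,M)$.

Let $\fgl_\infty$ act on $\R[t^{\pm 1}]$ by $E_{ij} t^j = t^i$, and put $f_i = E_{i,i-1}$ and $e_i = E_{i-1,i}$. We use the following facts from \cite[\S\S2--3]{BK10} and \cite[\S5.3]{Kle05}.
\begin{enumerate}
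  \item With $f_i$ and $e_i$ acting by $i$-induction and $i$-restriction, $V(\kappa)$ is the irreducible $\fgl_\infty$-module of highest weight $\lambda$, and the $P_b$ form its canonical basis. Thus $f = \sum_i f_i$ is induction and $e = \sum_i e_i$ is restriction.
  \item The module $V(\kappa)$ embeds in a tensor product of semi-infinite wedge spaces by $v_\kappa \mapsto \bigotimes_c (t^{\kappa_c-1} \wedge t^{\kappa_c-2} \wedge \dotsb)$. The coordinates of a vector are its pairings with the Specht modules $S(\mu^1,\dotsc,\mu^d)$. These modules span the Grothendieck group of all modules. They restrict to $S_n$ as $\Ind (S^{\mu^1} \boxtimes \dotsb \boxtimes S^{\mu^d})$.
  \item The formal character of a module $M$ is $(i_1,\dotsc,i_n) \mapsto \langle f_{i_n} \dotsm f_{i_1} v_\kappa, M \rangle$. Formal characters of simple $H_n$-modules are linearly independent, and parabolic induction corresponds to the shuffle product.
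  \item As a crystal, $B(\kappa)$ is the set of semistandard tableaux with $d$ semi-infinite columns, the $c$-th of which occupies the rows $i < \kappa_c$. The entries are integers, and all but finitely many equal their row index.
\end{enumerate}
The weight of $b$ is given by the multiset of its entries, which we regard as positions of \emph{particles}. A site with $m$ particles has $d-m$ \emph{holes}. The operator $f_i$ moves a particle from $i-1$ to $i$. We write $\res b$ for the multiset $\{i_1,\dotsc,i_n\}$ underlying any word in the formal character of $D_b$.

\subsection{Characters and central measures}

\begin{defin}
  A \emph{character} is a linear functional $\Phi$ on $V(\kappa)$ such that $\Phi f = \Phi$, $\Phi(v_\kappa)=1$, and $\Phi(P_b) \ge 0$ for all $b$. The corresponding trace is given on $H_n^\kappa$ by $\chi_n = \sum_{|b|=n} \Phi(P_b) [D_b]$.
\end{defin}

Make $B(\kappa)$ into a graph with $[\Res D_b : D_c]$ edges from $c$ to $b$. Let $\dim(c,b)$ be the number of paths from $c$ to $b$, so that $\dim b := \dim(\varnothing,b) = \dim D_b$. Put $\Phi_b(P_c) = \dim(c,b)/\dim b \in [0,1]$.

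We recall some general facts about branching graphs (see \cite{VK81,BO17}). A character $\Phi$ is the same as a \emph{central} probability measure $\PP_\Phi$ on infinite paths, in which each initial path ending at $b$ has probability $\Phi(P_b)$. We write $b_n$ for the $n$-th vertex of the random path. The character is extreme if and only if $\PP_\Phi$ is ergodic, meaning that its tail $\sigma$-algebra is trivial. In that case $\Phi_{b_n} \to \Phi$ almost surely. Distinct ergodic measures are separated by tail events, so extreme characters are linearly independent. Every character is an integral of extreme ones in a unique way.

Call a functional $\Psi$ \emph{bounded} if $\Psi f = \Psi$ and $\sup_n \sum_{|b|=n} |\Psi(P_b)| \dim b < \infty$. It then defines a finite signed central measure, whose positive and negative parts are central. Hence
\begin{equation} \label{eq:integral}
  \Psi = \int \Phi \, dm(\Phi)
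\end{equation}
for a unique finite signed measure $m$ on the extreme characters. Uniqueness has the following consequence, which we use several times. Suppose that an operator $X$ satisfies $\Phi X = c(\Phi) \Phi$ for $m$-almost all $\Phi$, with $c$ bounded. If $\Psi X = c_0 \Psi$, then $m$ is carried by $\{\Phi \mid c(\Phi) = c_0\}$.

\subsection{Differential operators}

Let $\theta = t \frac{d}{dt}$. The operators $X = t^j \varphi(\theta)$, with $j \ge 0$ and $\varphi$ a polynomial, span a Lie algebra. It acts on $V(\kappa)$ by operators $\widehat{X}$. For $j \ge 1$ we have $\widehat{X} = \sum_x \varphi(x) E_{x+j,x}$, while $\widehat{\varphi(\theta)}$ multiplies $P_b$ by
\[
  \varphi[b] = \sum_{i \in \res b} \big( \varphi(i) - \varphi(i-1) \big).
\]
The $p_j = \widehat{t^j}$ are the creation operators of the level $d$ Heisenberg algebra, and $p_1 = f$. By fact (2) and the Murnaghan--Nakayama rule, $\langle p_{j_1} \dotsm p_{j_s} v_\kappa, M \rangle$ is the trace on $M$ of a permutation of cycle type $(j_1,\dotsc,j_s)$.

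For an operator $Z$ on $V(\kappa)$, put $\delta(Z) = [Z,f]$. With $\Delta \varphi(x) = \varphi(x+1) - \varphi(x)$, we have
\begin{equation} \label{eq:commute}
  Z f^n = \sum_a \binom{n}{a} f^{n-a} \delta^a(Z), \qquad
  \delta^a \big( \widehat{\varphi(\theta)} \big) = \widehat{t^a \Delta^a \varphi(\theta)}.
\end{equation}

\begin{lem} \label{lem:eigen}
  Let $\Phi$ be extreme and $j \ge 1$. If $\EE\, \varphi[b_n]^2 = O(n^{2j})$, then $\Phi\, \widehat{t^j \Delta^j \varphi(\theta)}$ is a multiple of $\Phi$. It is zero if $\EE\, \varphi[b_n]^2 = o(n^{2j})$.
\end{lem}

\begin{proof}
  Let $Z = \widehat{\varphi(\theta)}$, and let $C$ be the event that the path begins with a fixed path to $c$. By \eqref{eq:commute},
  \[
    \EE \big( \varphi[b_{|c|+n}] \, 1_C \big) = \Phi(Z f^n P_c) = \sum_a \binom{n}{a} \Phi(\delta^a(Z) P_c).
  \]
  This is a polynomial in $n$, of degree at most $j$ by hypothesis. Let $g$ be a weak limit point in $L^2$ of $n^{-j} \varphi[b_n]$. It is tail measurable and hence constant. It vanishes in the second case. Comparing coefficients of $n^j$ gives $\Phi(\delta^j(Z) P_c) = j!\, g\, \Phi(P_c)$.
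\end{proof}

\subsection{Thoma parameters}

For $\omega = (\alpha,\beta) \in \Omega$, set $p_1(\omega) = 1$ and $p_j(\omega) = \sum_i \alpha_i^j + (-1)^{j-1} \sum_i \beta_i^j$ for $j \ge 2$. These functions are continuous on the compact space $\Omega$ and separate its points. The Thoma character of $\omega$ takes the value $\prod_i p_{j_i}(\omega)$ on cycle type $(j_1,\dotsc,j_s)$.

For $b \in B_n(\kappa)$, define $\omega(b) \in \Omega$ as follows. Its $\alpha$-coordinates are the numbers $(x-\kappa_1)/n$ for the particles at sites $x > \kappa_1$. Its $\beta$-coordinates are the numbers $(\kappa_d - x)/n$ for the holes at sites $x < \kappa_d$.

\begin{lem} \label{lem:asymptotic}
  For fixed $j_1,\dotsc,j_s$, we have, uniformly in $b \in B_n(\kappa)$,
  \[
    \Phi_b(p_{j_1} \dotsm p_{j_s} v_\kappa) = \prod_i p_{j_i}(\omega(b)) + O(1/n).
  \]
\end{lem}

\begin{proof}
  Let $Z = \prod_i \widehat{\theta^{j_i}}$ and $J = \sum_i j_i$. Telescoping the sums over residues shows that $Z$ acts on the weight space of $b$ by $n^J \prod_i p_{j_i}(\omega(b)) + O(n^{J-1})$. This scalar also equals
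  \[
    \frac{\langle Z f^n v_\kappa, D_b \rangle}{\dim b} = \sum_{a \le J} \binom{n}{a} \Phi_b(\delta^a(Z) v_\kappa).
  \]
  Now $\delta^J(Z) = J! \prod_i p_{j_i}$, and the values of the $\Phi_b$ on any fixed vector are bounded.
\end{proof}

\begin{cor} \label{cor:Thoma}
  If $\Phi$ is extreme, then $\omega(b_n)$ converges almost surely to a nonrandom point $\omega \in \Omega$. The restriction of $\Phi$ to $S_\infty$ is the Thoma character of $\omega$, and $\Phi p_j = p_j(\omega) \Phi$ for all $j$.
\end{cor}

\begin{proof}
  The first two claims follow from Lemma~\ref{lem:asymptotic}, since $\Phi_{b_n} \to \Phi$. For the last, apply Lemma~\ref{lem:eigen} with $\varphi(x) = x^j$ and evaluate at $v_\kappa$.
\end{proof}

We write $\mathcal{X}_\kappa(\omega)$ for the set of extreme characters lying over $\omega$.

\begin{lem} \label{lem:bridge}
  Let $U$ be a neighborhood of $\omega \in \Omega$. There exist $m$ and a neighborhood $U'$ of $\omega$ with the following property. If $n \ge m$, $b \in B_n(\kappa)$ and $\omega(b) \in U'$, then a uniformly random path to $b$ satisfies $\omega(b_l) \in U$ for all $m \le l \le n$, with probability at least $9/10$.
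\end{lem}

\begin{proof}
  It is enough to control finitely many $p_j$. The sequence $M_l = \Phi_{b_l}(p_j v_\kappa)$, $m \le l \le n$, is a reverse martingale. By Lemma~\ref{lem:asymptotic},
  \[
    \EE M_m^2 = \EE\, \Phi_{b_m}(p_j^2 v_\kappa) + O(1/m) = \Phi_b(p_j^2 v_\kappa) + O(1/m) = M_n^2 + O(1/m).
  \]
  Doob's inequality gives $\PP(\max_l |M_l - M_n| > \varepsilon) = O(1/(m\varepsilon^2))$. Since $M_l = p_j(\omega(b_l)) + O(1/m)$, the result follows.
\end{proof}

\section{Generating functions} \label{sec:series}

For $N \ge -\kappa_d$, let $B^N(\kappa)$ consist of the $b$ with no holes at sites less than $-N$, and let $V^N(\kappa)$ be the span of the corresponding $P_b$. In this section we shift $\kappa$ so that $N=0$. Thus $\kappa$ is a partition of some $r$, and there are $r$ particles at nonnegative sites.

\subsection{Truncations}

The space $V^0(\kappa)$ is the irreducible polynomial representation of $\fgl(\R[t])$ of highest weight $\kappa'$. Hence
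\[
  V^0(\kappa) = (\R[t_1,\dotsc,t_r] \otimes M_\kappa)_{S_r},
\]
where $M_\kappa$ is the real Specht module $S^{\kappa'}$. Write $[x,m]$ for the class of $t^x \otimes m$. A functional $\Psi$ on $V^0(\kappa)$ has components $\Psi_x = \Psi([x,-]) \in M_\kappa^*$. It is determined by either of the equivariant power series
\[
  O_\Psi(u) = \sum_{x \in \N^r} \Psi_x u^x, \qquad E_\Psi(u) = \sum_{x \in \N^r} \Psi_x \frac{u^x}{x!}.
\]
We extend such functionals to $V(\kappa)$ by zero on the remaining $P_b$, whose span is stable under all the $f_i$. Then $E_{\Psi p_j} = \sum_i \partial_i^j E_\Psi$. If we set
\begin{equation} \label{eq:flat}
  \Psi^\flat(P_b) = \Psi(P_b) \prod_{i \in \res b} i, \qquad b \in B^0(\kappa),
\end{equation}
then $E_{\Psi^\flat}$ is a positive constant times $O_\Psi$.

For a partition $\mu$ of $k$, let $q_\mu \colon \R^k \to M_\mu^*$ be the nonzero equivariant polynomial map of lowest degree. It is unique up to a scalar, and its coordinates span the Specht polynomials of shape $\mu'$. In particular:
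\begin{equation} \label{eq:exponents}
  \text{in each monomial of $q_\mu$, the exponent $l$ occurs exactly $\mu'_{l+1}$ times.}
\end{equation}
Minimality of the degree implies that $\sum_i \partial_i^j q_\mu = 0$ for $j \ge 1$.

For $a \ge 0$ and any weight $\mu$, of level $d'$ say, define the \emph{regular functional} on $V(\mu)$ by
\[
  R_{\mu,a}(P_b) = \langle \exp(ae) P_b, D_\varnothing \rangle = \frac{a^{|b|} \dim P_b}{|b|!}.
\]
The Heisenberg relation $[e,p_j] = d' \delta_{j,1}$ gives $R_{\mu,a} p_j = d' a\, \delta_{j,1} R_{\mu,a}$.

Suppose that $\mu$ is a partition of $k$. Composition with $e$ multiplies $O$-series by $|u| = \sum_i u_i$. So the $O$-series of $R_{\mu,a}$ on $V^0(\mu)$ is a multiple of $\exp(a|u|) q_\mu(u)$. The same is then true of the $E$-series of $T_{\mu,a} := R_{\mu,a}^\flat$. Therefore $T_{\mu,a} p_j = k a^j T_{\mu,a}$. In particular, $T_\mu := T_{\mu,1/k}$ is a character if $k \ge 1$.

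\subsection{Particles with a common speed}

The positive harmonic polynomials in the next proof are close relatives of Joseph's Goldie rank polynomials \cite{Jos80}, but we need no facts about the latter.

\begin{prop} \label{prop:one-speed}
  Let $\mu$ be a partition of $k \ge 1$. Then $T_\mu$ is the only character $\Phi$ supported on $B^0(\mu)$ such that $\Phi p_j = k^{1-j} \Phi$ for all $j$.
\end{prop}

\begin{proof}
  Put $a = 1/k$ and write $E_\Phi = \exp(a|u|) q(u)$. The hypothesis says that $\sum_i \partial_i^j q = 0$ for all $j \ge 1$. The power sums generate an ideal of finite codimension, so $q$ is a polynomial. Let $h$ be its top homogeneous component. We must show that $\deg h = \deg q_\mu$.

  For strictly decreasing $x$, the map $m \mapsto [x,m]$ identifies $M_\mu$ with a weight space. The $P_b$ of this weight thus give a basis of $M_\mu$. This basis does not depend on $x$. Indeed, moving a particle to an adjacent empty site and moving it back are mutually inverse maps with nonnegative integer matrices, so they are given by permutation matrices.

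  Let $y_1 > \dotsb > y_k > 0$ be integers. As $s \to \infty$, we have $a^{-s|y|} s^{-\deg h} \Phi_{sy} \to h(y/a)$. Hence $h$ is nonnegative on our basis throughout the chamber $y_1 > \dotsb > y_k > 0$.

  Identifying coinvariants with invariants, we view $v_\mu$ as an equivariant polynomial map $q^\vee \colon \R^k \to M_\mu$ of lowest degree. Then $f^n v_\mu = (\sum_i t_i)^n q^\vee(t)$. The coefficient of $t^x$ in this expression has nonnegative coordinates. It equals $n!/x!$ times a fixed polynomial in $x$ with top component $q^\vee(x)$. So $q^\vee$ also has nonnegative coordinates on the chamber. None of them is the zero polynomial, because $M_\mu$ is irreducible.

  The polynomial $\langle h, q^\vee \rangle$ is therefore nonzero, and it is nonnegative on the chamber. It is symmetric and invariant under translation by $(1,\dotsc,1)$, so it is nonnegative on $\R^k$. Both $h$ and $q^\vee$ are killed by the Laplacian. Spherical harmonics of different degrees are orthogonal, so $\deg h = \deg q^\vee = \deg q_\mu$.
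\end{proof}

\subsection{Induced functionals}

\begin{lem} \label{lem:bounded}
  For $1 \le j \le s$, let $\Psi_j$ be a functional on $V(\kappa^j)$, of any level, that is nonnegative on the canonical basis. Suppose that $\Psi_j f = w_j \Psi_j$, with $\sum_j w_j = 1$. Let $z \in \bigotimes_j V(\kappa^j)$, and let $\Psi$ be a functional on $V(\kappa)$ such that
  \[
    \Psi(f_{i_n} \dotsm f_{i_1} v_\kappa) = (\Psi_1 \otimes \dotsb \otimes \Psi_s)(f_{i_n} \dotsm f_{i_1} z)
  \]
  for all words. Then $\Psi$ is bounded.
\end{lem}

\begin{proof}
  Clearly $\Psi f = \Psi$. For $c \in B(\kappa^j)$, consider
  \[
    \chi^c_m = \sum_{|b| = |c|+m} \Psi_j(P_b) \, [\Hom_{H_{|c|}}(P_c, D_b)].
  \]
  This is a nonnegative combination of $H_m$-modules. Its formal character is $\Psi_j(f_{i_m} \dotsm f_{i_1} P_c)$, and its dimension is $w_j^m \Psi_j(P_c)$. If $z$ is replaced by $\bigotimes_j P_{c_j}$, the right side of the hypothesis becomes the formal character of
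  \[
    \sum_{n_1 + \dotsb + n_s = n} \Ind (\chi^{c_1}_{n_1} \boxtimes \dotsb \boxtimes \chi^{c_s}_{n_s}),
  \]
  whose dimension $\prod_j \Psi_j(P_{c_j})$ is independent of $n$. By fact (3), $\sum_{|b|=n} \Psi(P_b)[D_b]$ is a fixed finite linear combination of such classes. The bound follows.
\end{proof}

Let $a_1 > \dotsb > a_s \ge 0$, and let $\mu^j$ be partitions of $k_j$, with $\sum_j k_j = r$. By Schur--Weyl duality, intertwiners $\zeta \colon V^0(\kappa) \to \bigotimes_j V^0(\mu^j)$ correspond to $\prod_j S_{k_j}$-equivariant maps $\xi \colon \bigotimes_j M_{\mu^j}^* \to M_\kappa^*$. They form a space of dimension $c^\kappa_{\mu^1 \dotsb \mu^s}$. Divide the variables into blocks $u^{(j)}$ of sizes $k_j$. The $O$-series of $(\bigotimes_j R_{\mu^j,a_j}) \zeta$ and the $E$-series of $(\bigotimes_j T_{\mu^j,a_j}) \zeta$ are both equal, up to a nonzero scalar, to
\begin{equation} \label{eq:series}
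  \sum_{w \in S_r / \prod_j S_{k_j}} w \cdot \Big( \exp \Big( \sum_j a_j |u^{(j)}| \Big)\ \xi \big( q_{\mu^1}(u^{(1)}) \otimes \dotsb \otimes q_{\mu^s}(u^{(s)}) \big) \Big).
\end{equation}
This series determines $\xi$. By \eqref{eq:exponents}, the tuple $(\mu^j)$ can be read off from any one of its terms, a term being an exponential times a monomial. So there is no cancellation between different tuples. The operator $\sum_i \partial_i^m$ multiplies \eqref{eq:series} by $\sum_j k_j a_j^m$.

\section{Removing the largest Thoma parameter} \label{sec:reduction}

In this section $\kappa$ is arbitrary, except in Proposition~\ref{prop:finite-rank}.

\subsection{Comparison of central measures}

Let $\Gamma$ and $\Gamma'$ be branching graphs, with dimension functions $\dim$ and $\dim'$. Let $\Sigma$ be a full subgraph of both, the two gradings differing by a constant. A tail event consisting of paths that eventually stay in $\Sigma$ can be viewed in either graph. We call central measures on $\Gamma$ and $\Gamma'$ \emph{equivalent} if both are carried by such paths and they have the same null tail events. An ergodic probability measure is equivalent to at most one ergodic probability measure on the other graph.

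\begin{lem} \label{lem:compare}
  Let $\PP$ be an ergodic central probability measure on $\Gamma$, carried by paths $(y_n)$ that eventually stay in $\Sigma$. It is equivalent to an ergodic central probability measure on $\Gamma'$ if and only if $\liminf_n \dim' y_n / \dim y_n < \infty$ almost surely. In this case the ratio converges almost surely to a positive constant.
\end{lem}

\begin{proof}
  For $y \in \Sigma$, let $C_y$ be the set of infinite paths in $\Sigma$ starting at $y$. Define a measure on $C_y$ by $m_y(S) = \PP(\pi S)$, where $\pi$ is any path from the root to $y$. Let $\dim_\Sigma$ count paths inside $\Sigma$. The reverse martingale theorem and ergodicity give
  \begin{equation} \label{eq:ratio}
    \dim_\Sigma(y,y_n) / \dim y_n \to m_y(C_y) \quad \text{almost surely.}
  \end{equation}
  The rule $\PP'(\pi' S) = m_y(S)$, for paths $\pi'$ from the root of $\Gamma'$ to $y$, consistently defines a $\sigma$-finite central measure equivalent to $\PP$. Its total mass is the increasing limit, over the levels of $\Sigma$, of $\sum_y m_y(C_y) \dim' y$. On each level we have $\sum_y \dim_\Sigma(y,y_n) \dim' y \le \dim' y_n$. So, by \eqref{eq:ratio}, the mass is at most $\liminf_n \dim' y_n / \dim y_n$. If this is finite, we normalize $\PP'$.

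  Conversely, let $\PP'$ be an ergodic probability measure equivalent to $\PP$, and choose $y$ with $m_y(C_y) > 0$. The paths sharing a tail with an element of $C_y$ have positive measure for $\PP$, and hence for $\PP'$. Centrality then gives $m'_y(C_y) > 0$. Divide \eqref{eq:ratio} by its analogue for $\PP'$.
\end{proof}

\subsection{Separated tableaux}

Fix $k \ge 1$. Suppose that $z>0$ and that $b \in B(\kappa)$ has exactly $k$ entries greater than or equal to $z$. The smaller entries form a tableau $b' \in B(\nu)$. The $k$ large entries form a skew tableau, whose rectification is some $b'' \in B^0(\mu)$ with $|\mu| = k$. By the Littlewood--Richardson rule, the component of $b$ under the crystal operators with $i \ne z$ is indexed by a Littlewood--Richardson tableau $\tau$, which we call the \emph{label} of $b$. There are $c^\kappa_{\mu\nu}$ labels with given $\mu$ and $\nu$, and we write $\mathcal{L}_k(\kappa)$ for the finite set of all labels. The map $b \mapsto (\tau,b',b'')$ does not depend on $z$. It is a bijection onto the triples in which the entries of $b'$ are less than $z$ and those of $b''$ are at least $z$.

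On any finite interval of sites, the span of these $P_b$ is a based module for the Levi subalgebra obtained by omitting $e_z$ and $f_z$. By \cite[Props.~27.1.7, 27.1.8]{Lus93}, its isotypic filtration is compatible with the basis. Moreover, each subquotient is a direct sum of irreducible modules with their canonical bases. Thus, for $i \ne z$, the operator $f_i$ acts on $P_{(\tau,b',b'')}$ as it does on $P_{b'}$ (if $i<z$) or on $P_{b''}$ (if $i>z$), modulo terms whose Levi highest weight is strictly greater. For these extra terms, $\sum_c (\mu_c^2 + \nu_c^2)$ is strictly smaller.

Call $b$ \emph{separated} if its $k$-th largest entry is positive and exceeds the next one by at least two. Taking $z$ to be this entry, we have $f_z P_b = 0$. We draw two conclusions.
\begin{itemize}
  \item Along a path of separated vertices, the label changes only finitely often.
  \item The full subgraph $\Sigma_\tau$ of separated vertices with label $\tau$ is also a full subgraph of the product graph $\Gamma_\tau = B(\nu) \times B^0(\mu)$.
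\end{itemize}
Here a step in $\Gamma_\tau$ is a step in one of the factors. By \cite[Prop.~A.4]{Saf21}, the ergodic central measures on a product are obtained by interleaving independent ergodic paths in the factors, the first factor being chosen at each step independently with a fixed probability $w$. If $w$ is $0$ or $1$, the unused factor stays at its root.

Now let $\omega \in \Omega$ satisfy $a := \alpha_1 = \dotsb = \alpha_k > \alpha_{k+1}$, and put $w = 1-ka$. If $w>0$, let $\omega^-$ be obtained from $\omega$ by deleting $\alpha_1,\dotsc,\alpha_k$ and dividing by $w$. If $w=0$, let $\mathcal{X}_\nu(\omega^-)$ denote a one-point set.

\begin{theo} \label{theo:reduction}
  There is a bijection
  \begin{equation} \label{eq:reduction}
    \mathcal{X}_\kappa(\omega) \to \bigsqcup_{\tau \in \mathcal{L}_k(\kappa)} \mathcal{X}_{\nu(\tau)}(\omega^-), \qquad \Phi \mapsto (\tau,\Phi').
  \end{equation}
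  It is characterized by the property that $\PP_\Phi$ is equivalent, through $\Sigma_\tau$, to the interleaving of $\Phi'$ and $T_{\mu(\tau)}$ with probabilities $w$ and $ka$.
\end{theo}

We first construct the map. Surjectivity will follow after a dimension count in a special case.

\begin{lem} \label{lem:injective}
  The map \eqref{eq:reduction} is well defined and injective.
\end{lem}

\begin{proof}
  Let $\Phi \in \mathcal{X}_\kappa(\omega)$. By Corollary~\ref{cor:Thoma}, $b_n$ is almost surely separated for large $n$. Its label stabilizes, and the limit $\tau$ is nonrandom by ergodicity. We have $|b_n''|/n \to ka$, and $\omega(b_n'')$ tends to the point with $\alpha_1 = \dotsb = \alpha_k = 1/k$. If $w>0$, then also $\omega(b_n') \to \omega^-$.

  Consider a uniformly random path in $\Gamma_\tau$ to $(b_n',b_n'')$. It consists of uniform paths in the two factors and a uniform interleaving, all independent. Among the first $l$ steps, the proportion taken in the second factor is a reverse martingale with variance $O(1/l)$. Apply Doob's inequality to it, and Lemma~\ref{lem:bridge} to the factors. Given $\varepsilon>0$, we find $m$ such that, for all large $n$, the following holds with probability at least $1/2$: at every level $l \ge m$, the $k$ particles of the second factor lie beyond $(a-\varepsilon)l$, and those of the first lie before $(\alpha_{k+1}+\varepsilon)l$. (If $w=0$, the last bound follows just from the number of steps in the first factor.)

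  For small $\varepsilon$ and large $m$, such a path stays in $\Sigma_\tau$ from level $m$ on. Summing over the vertices $y$ of $\Sigma_\tau$ on that level, we obtain
  \[
    \dim'(b_n',b_n'') \le 2 \sum_y \dim_{\Sigma_\tau}(y,b_n) \dim' y \le 2 \max_y \frac{\dim' y}{\dim y} \cdot \dim b_n.
  \]
  Lemma~\ref{lem:compare} gives an equivalent ergodic measure on $\Gamma_\tau$. It is an interleaving. The limits in the first paragraph determine its probabilities and the Thoma parameters of its factors. The second factor is $T_\mu$ by Corollary~\ref{cor:Thoma} and Proposition~\ref{prop:one-speed}. Finally, two extreme characters with the same image have the same null tail events, so they are equal.
\end{proof}

\begin{prop} \label{prop:finite-rank}
  Let $\kappa$ be a partition of $r$. Let $a_1 > \dotsb > a_s \ge 0$ and $k_1,\dotsc,k_s \ge 1$ satisfy $\sum_j k_j = r$ and $\sum_j k_j a_j = 1$. Let $\omega = (\alpha,0)$, where $\alpha$ lists each $a_j$ with multiplicity $k_j$. There are exactly $\sum_{|\mu^j| = k_j} c^\kappa_{\mu^1 \dotsb \mu^s}$ elements of $\mathcal{X}_\kappa(\omega)$ supported on $B^0(\kappa)$. Their $E$-series span the same space as the series \eqref{eq:series} with $|\mu^j| = k_j$.
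\end{prop}

\begin{proof}
  If $\Phi$ is supported on $B^0(\kappa)$, then $\nu$ is a partition and $\Phi'$ is supported on $B^0(\nu)$. Repeated use of Lemma~\ref{lem:injective} shows that the stated number is an upper bound.

  Conversely, the functionals $(\bigotimes_j T_{\mu^j,a_j}) \zeta$ span a space of exactly this dimension. They are bounded, by Lemma~\ref{lem:bounded} with $z = \zeta(v_\kappa)$. (Both sides of the hypothesis vanish on words containing a letter $i \le 0$.) They are eigenvectors of each $p_m$ with eigenvalue $p_m(\omega)$. Their signed central measures vanish on every subset of the open tail event of leaving $B^0(\kappa)$. Hence their representing measures in \eqref{eq:integral} are carried by the extreme characters in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:reduction}]
  It remains to prove surjectivity. First let $w=0$. Shift $\kappa$ so that $\kappa_d \ge k$, which makes every $\nu(\tau)$ a partition. Proposition~\ref{prop:finite-rank} provides $|\mathcal{L}_k(\kappa)|$ elements of $\mathcal{X}_\kappa(\omega)$, so \eqref{eq:reduction} is bijective. Returning to the original $\kappa$, Lemma~\ref{lem:compare} shows that, for every $\tau$,
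  \begin{equation} \label{eq:top}
    \dim (\tau,\varnothing,b'') / \dim b'' \text{ is bounded along $T_\mu$-almost every path.}
  \end{equation}

  Now let $w>0$, and take a pair $(\tau,\Phi')$. Almost every path of the corresponding interleaving eventually stays in $\Sigma_\tau$. We compare the two dimensions of a vertex $b = (\tau,b',b'')$.

  The Lusztig datum (or multisegment) of a tableau records the number of entries $j$ in row $i$, for $j>i$ \cite[Ths.~3.11, 4.2]{CT15}. So the datum of $b$ is the sum of the data of $b'$ and $(\tau,\varnothing,b'')$. A product of two dual canonical basis elements contains the element indexed by the sum of their multisegments \cite[Prop.~8.4]{Zel80}. Thus $D_b$ is a composition factor of $\Ind (D_{b'} \boxtimes D_{(\tau,\varnothing,b'')})$, and
  \[
    \dim b \le \binom{|b|}{|b'|} \dim b' \cdot \dim(\tau,\varnothing,b''), \qquad
    \dim'(b',b'') = \binom{|b'|+|b''|}{|b'|} \dim b' \cdot \dim b''.
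  \]
  Along almost every path, $|b| - |b'| - |b''|$ is constant and $|b''|/|b| \to ka > 0$. So the ratio of the binomial coefficients is bounded. By \eqref{eq:top}, the ratio $\dim b / \dim'(b',b'')$ is bounded too. Lemma~\ref{lem:compare}, with the graphs interchanged, gives an equivalent ergodic measure on $B(\kappa)$. Under it, $\omega(b_n) \to \omega$.
\end{proof}

\section{Characters of Plancherel type} \label{sec:Plancherel}

In this section $\kappa$ is arbitrary. We study $\mathcal{X}_\kappa(0)$, the set of extreme characters with $\alpha=\beta=0$. They restrict to the regular character of $S_\infty$.

\subsection{The parameters $\gamma$}

\begin{lem} \label{lem:Whittaker}
  Let $\Phi \in \mathcal{X}_\kappa(0)$ and $j \ge 1$. Then $\Phi\, \widehat{t^j \psi(\theta)}$ is zero if $\deg \psi \le j-2$, and is a multiple of $\Phi$ if $\deg \psi \le j$.
\end{lem}

\begin{proof}
  Let $\rho(b) = \max_{i \in \res b} |i|$ and $C = \max_c |\kappa_c|$. The module $D_b$ is a composition factor of a Specht module. If $\rho(b) \ge l+C$, one of the partitions indexing this Specht module has a row or column of length at least $l$. By fact (2), so does every $S_n$-constituent of $D_b$. The constituents of $\chi_n$ follow the Plancherel measure. Counting monotone subsequences of a random permutation therefore gives
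  \[
    \PP_\Phi(\rho(b_n) \ge l+C) \le \frac{2}{l!} \binom{n}{l}.
  \]
  Hence $\EE\, \rho(b_n)^m = O(n^{m/2})$ for all $m$, and so $\EE\, \varphi[b_n]^2 = O(n^{1 + \deg \varphi})$.

  Choose $\varphi$ with $\Delta^j \varphi = \psi$ and $\deg \varphi = j + \deg \psi$. If $\deg \psi \le j-2$, Lemma~\ref{lem:eigen} gives the first claim.

  Now suppose only that $\deg \varphi \le 2j$. Put $X_a = \widehat{t^a \Delta^a \varphi(\theta)}$. By \eqref{eq:commute},
  \[
    \EE\, \varphi[b_n]^2 = \sum_{s} \binom{n}{s} \sum_{a=0}^s \binom{s}{a} \Phi(X_a X_{s-a} v_\kappa).
  \]
  We claim that the terms with $s > 2j$ vanish. The first claim gives $\Phi X_a = 0$ for $a>j$. If $a \le j$, then $s-a>j$, so $\Phi X_a X_{s-a} = \Phi [X_a,X_{s-a}]$. The commutator has the form $\widehat{t^s \eta(\theta)}$ with $\deg \eta \le 4j-s-1 \le s-2$, so this is zero as well. Thus $\EE\, \varphi[b_n]^2 = O(n^{2j})$, and Lemma~\ref{lem:eigen} applies.
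\end{proof}

Put $K_j = \widehat{j t^j \theta^{j-1}}$, and let $Y_{N,j}$ be the operator on $V(\kappa)$ given by
\[
  t^j (\theta+N+1)(\theta+N+2) \dotsm (\theta+N+j).
\]
This expression kills $t^x$ for $-N-j \le x < -N$, so $Y_{N,j}$ preserves $V^N(\kappa)$. For a functional $\Psi$ on $V(\kappa)$, let $F_N(\Psi)$ be the $O$-series of its restriction to $V^N(\kappa) \cong V^0(\kappa+N)$. Then
\begin{equation} \label{eq:Y}
  F_N(\Psi Y_{N,j}) = \sum_i \partial_i^j F_N(\Psi).
\end{equation}
By Lemma~\ref{lem:Whittaker}, we also have
\begin{equation} \label{eq:K}
  \Phi (Y_{N+1,j} - Y_{N,j}) = \Phi K_j \quad \text{for all } \Phi \in \mathcal{X}_\kappa(0).
\end{equation}

\begin{prop} \label{prop:gamma}
  Let $\Phi \in \mathcal{X}_\kappa(0)$. There are unique $\gamma_1 \ge \dotsb \ge \gamma_d \ge 0$, with sum $1$, such that $\Phi K_j = (\sum_c \gamma_c^j) \Phi$ for all $j \ge 1$.

  Let $a_1 > \dotsb > a_s$ be the distinct values of the $\gamma_c$, with multiplicities $d_1,\dotsc,d_s$. For large $N$, the series $F_N(\Phi)$ is a sum of series \eqref{eq:series} for these $a_j$, in which each $\mu^j$ has at most $d_j$ parts.
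\end{prop}

\begin{proof}
  By Lemma~\ref{lem:Whittaker}, $\Phi Y_{N,j} = c_j(N) \Phi$ for some scalars $c_j(N)$. We have $c_1(N) = c_1(0) + N$, which is positive for large $N$. Restrict $\Phi$ to $V^0(\kappa+N)$ and apply \eqref{eq:flat}. The result is nonnegative on the canonical basis, and its $E$-series is a multiple of $F_N(\Phi)$. By \eqref{eq:Y}, it is an eigenvector of $p_j$ with eigenvalue $c_j(N)$.

  Dividing its degree $n$ part by $c_1(N)^n$ yields a character supported on $B^0(\kappa+N)$. Almost all of its extreme components lie over one point of $\Omega$. Only $r = \sum_c (\kappa_c+N)$ particles can move. So, by Corollary~\ref{cor:Thoma}, this point has $\beta=0$ and $\alpha_1 + \dotsb + \alpha_r = 1$. Undoing the scaling, we see that the $c_j(N)$ are the power sums of a multiset $\mathbf{a}(N)$ of $r$ nonnegative numbers. By Proposition~\ref{prop:finite-rank}, $F_N(\Phi)$ is a sum of series \eqref{eq:series} for this multiset.

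  View multisets as integer valued measures. The signed measure $\mathbf{a}(N+1) - \mathbf{a}(N)$ has total mass $d$. By \eqref{eq:K}, its higher moments are the eigenvalues of the $K_j$, so it is independent of $N$. Since $\mathbf{a}(N)$ is nonnegative for all large $N$, this difference is nonnegative. It is the required multiset $\gamma$. Its sum is $1$ because $K_1 = f$.

  For the last claim, realize $V^N(\kappa)$ as the space of $\GL_d$-highest weight vectors of weight $\kappa+N$ in $\bigwedge^r (\R^d \otimes t^{-N}\R[t])$. Then $M_{\kappa+N}$ is the corresponding subspace of $(\R^d)^{\otimes r}$, with the permutation action twisted by the sign. The inclusion $V^N(\kappa) \subseteq V^{N+1}(\kappa)$ is given by wedging with a full site. Let $\iota \colon M_{\kappa+N} \to M_{\kappa+N+1}$ be given by tensoring with a suitably normalized determinant. A full site can hold no further particle, so
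  \begin{equation} \label{eq:compatible}
    F_{N+1}(\Phi)(u_1,\dotsc,u_r,0,\dotsc,0) \circ \iota = u_1 \dotsm u_r \, F_N(\Phi)(u_1,\dotsc,u_r).
  \end{equation}

  Take a term $\exp(\sum_i g_i u_i)\, u^y$ of $F_N(\Phi)$. By \eqref{eq:compatible}, $F_{N+1}(\Phi)$ has a term with monomial $u_1 \dotsm u_r u^y$ and exponential $\exp(\sum_{i \le r+d} g_i u_i)$, where $(g_{r+1},\dotsc,g_{r+d})$ is a rearrangement of $\gamma$. Fix a value $g$, and let $d_g \ge 0$ be its multiplicity in $\gamma$. In this monomial, the exponent $0$ occurs exactly $d_g$ times among the variables with $g_i = g$. By \eqref{eq:exponents}, the exponent $1$ occurs at most $d_g$ times among them. So at most $d_g$ of the indices $i \le r$ with $g_i=g$ have $y_i = 0$. By \eqref{eq:exponents} again, the partition attached to $g$ in our term of $F_N(\Phi)$ has at most $d_g$ parts. In particular, it is empty if $g$ does not occur in $\gamma$.
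\end{proof}

\subsection{The characters with given $\gamma$}

Fix $\gamma$ with sum $1$, and keep the notation $a_j$, $d_j$. Then $G_\gamma = \prod_j \GL_{d_j}$. Define
\[
  \mathcal{I}_\gamma = \bigoplus_{\kappa^1,\dotsc,\kappa^s} \Hom_{\fgl_\infty} \big( V(\kappa), V(\kappa^1) \otimes \dotsb \otimes V(\kappa^s) \big),
\]
where $\kappa^j$ runs over the dominant weights of $\GL_{d_j}$. For large $N$, the singular vectors of weight $\lambda$ in the tensor product lie in $\bigotimes_j V^N(\kappa^j)$. So the summand has dimension $c^{\kappa+N}_{\kappa^1+N \dotsb \kappa^s+N}$. This is the multiplicity of $\boxtimes_j L(\kappa^j)$ in $L(\kappa)$. Hence $\dim \mathcal{I}_\gamma$ is the length of $L(\kappa)$ as a $G_\gamma$-module.

\begin{theo} \label{theo:Plancherel}
  The linear map on $\mathcal{I}_\gamma$ given on summands by
  \[
    \zeta \mapsto \Psi_\zeta = (R_{\kappa^1,a_1} \otimes \dotsb \otimes R_{\kappa^s,a_s})\, \zeta
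  \]
  is injective. The elements of $\mathcal{X}_\kappa(0)$ with parameter $\gamma$ form a basis of its image.
\end{theo}

\begin{proof}
  Any finite set of extreme characters is linearly independent, and remains so on $V^N(\kappa)$ for large $N$. Thus Proposition~\ref{prop:gamma} shows that at most $\dim \mathcal{I}_\gamma$ elements of $\mathcal{X}_\kappa(0)$ have parameter $\gamma$.

  For large $N$, the series $F_N(\Psi_\zeta)$ is \eqref{eq:series} with $\mu^j = \kappa^j + N$. This proves injectivity. It remains to show that $\Psi_\zeta$ is a linear combination of the extreme characters in question.

  The functional $\Psi_\zeta$ is bounded, by Lemma~\ref{lem:bounded} with $w_j = d_j a_j$. Since $\Psi_\zeta p_m = 0$ for $m \ge 2$, its representing measure is carried by $\mathcal{X}_\kappa(0)$. Hence \eqref{eq:K} holds for $\Psi_\zeta$. By \eqref{eq:Y}, on $V^N(\kappa)$ we have
  \[
    \Psi_\zeta Y_{N,m} = \Big( \sum_j |\kappa^j+N|\, a_j^m \Big) \Psi_\zeta,
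  \]
  and the same identity holds there with $N+1$ in place of $N$. Subtracting, and letting $N$ grow, gives $\Psi_\zeta K_m = (\sum_j d_j a_j^m) \Psi_\zeta$ on $V(\kappa)$. So the representing measure is carried by the characters with parameter $\gamma$.
\end{proof}

\section{The classification} \label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  The first assertion is part of Corollary~\ref{cor:Thoma}. Apply Theorem~\ref{theo:reduction} to remove the distinct values of $\alpha$ in decreasing order. When a value of multiplicity $k$ is removed, the number of labels leading from $\kappa$ to $\nu$ is
  \[
    \sum_{|\mu|=k} c^\kappa_{\mu\nu} = [L(\kappa) \otimes A_k^* : L(\nu)].
  \]
  The automorphism $s_i \mapsto -s_i$, $x_i \mapsto -x_i$ of $H_n$ replaces $\kappa$ by $(-\kappa_d,\dotsc,-\kappa_1)$ and interchanges $\alpha$ and $\beta$. We use it to remove the values of $\beta$ in the same way. For a value of multiplicity $l$, the number of labels leading from $\kappa$ to $\nu$ is $[L(\kappa) \otimes A_l : L(\nu)]$. Therefore the number of sequences of labels ending at $\nu$ is the multiplicity of $L(\nu)$ in \eqref{eq:main}.

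  Let $w = 1 - \sum_i(\alpha_i+\beta_i)$. If $w=0$, the elements of $\mathcal{X}_\kappa(\alpha,\beta)$ correspond to these sequences. Here $\gamma=0$ and $G_\gamma = \GL_d$, so the count is as stated. If $w>0$, they correspond to pairs consisting of a sequence ending at some $\nu$ and an element of $\mathcal{X}_\nu(0)$. Define $\gamma$ to be $w$ times the parameter of the latter. By Theorem~\ref{theo:Plancherel}, each sequence contributes the length of $L(\nu)$ as a $G_\gamma$-module.
\end{proof}

\begin{cor}
  \begin{enumerate}
    \item For every $\kappa$, the normalized trace of the regular representation is an extreme character of $H_\infty^\kappa$.
    \item If $\kappa_1 = \dotsb = \kappa_d$, the extreme characters restricting to the regular character of $S_\infty$ are exactly
    \[
      \chi_n = \sum_{|\mu^1| + \dotsb + |\mu^d| = n} \ \prod_{c=1}^d \frac{\gamma_c^{|\mu^c|} \dim S^{\mu^c}}{|\mu^c|!} \ [S(\mu^1,\dotsc,\mu^d)],
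    \]
    for $\gamma_1 \ge \dotsb \ge \gamma_d \ge 0$ with sum $1$.
  \end{enumerate}
\end{cor}

\begin{proof}
  For (1), take $\gamma = (1/d,\dotsc,1/d)$. The image of $\mathcal{I}_\gamma$ is then spanned by $R_{\kappa,1/d}$.

  In (2), $L(\kappa)$ is one-dimensional, so there is one extreme character for each $\gamma$. The displayed character is the restriction to $V(\kappa)$ of $\bigotimes_c R_{\kappa_c,\gamma_c}$. It is killed by $p_j$ for $j \ge 2$. By the level one case of Theorem~\ref{theo:Plancherel} and rescaling, $K_j$ acts on it by $\sum_c \gamma_c^j$. So it is the extreme character with parameter $\gamma$.
\end{proof}

For example, let $d=2$ and $\alpha=\beta=0$. There are $\kappa_1 - \kappa_2 + 1$ extreme characters for each $\gamma_1 > \gamma_2$, and there is one for $\gamma_1 = \gamma_2$. Take $\kappa = (1,-1)$ and $\gamma = (1,0)$. Two of the three characters are the regular characters of the level one quotients $x_1 = \pm 1$. The third is obtained from the regular character of $S_\infty$ by ignoring the first letter, so that $x_1$ acts as the Jucys--Murphy element $(1\,2)$.

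\section{Further directions} \label{sec:further}

\subsection{Infinitely many parameters}

When $\alpha$ has infinitely many nonzero terms, Theorem~\ref{theo:reduction} attaches an infinite sequence of Littlewood--Richardson tableaux to each extreme character. We do not know whether this sequence determines the character, even when $\sum_i \alpha_i = 1$.

\subsection{Canonical bases}

Theorem~\ref{theo:Plancherel} equips the space $\mathcal{I}_\gamma$ with a basis defined purely by positivity. It would be interesting to compare it with the basis that the canonical basis of $L(\kappa)$ induces on the branching multiplicity spaces. An identification of the two would give closed formulas for the individual extreme characters of Plancherel type.

\end{document}
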